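\documentclass{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\bct}{\ensuremath{\operatorname{BC}(T)}}
\newcommand{\Z}{\ensuremath{\mathcal{Z}}}
\newcommand{\ZT}{\ensuremath{\mathcal{Z}\cup T}}
\newcommand{\SigmaZ}{\ensuremath{\Sigma_{\mathcal{Z}}}}
\newcommand{\tr}[1]{\texttt{#1}}
\newcommand{\tlearn}{$T$-\texttt{Learn}}
\newcommand{\none}{\ensuremath{\mathtt{None}}}
\DeclareMathOperator{\obj}{\mathsf{obj}}
\DeclareMathOperator{\rec}{\mathsf{rec}}
\DeclareMathOperator{\tp}{\mathsf{tp}}
\DeclareMathOperator{\val}{\mathsf{val}}
\newtheorem{fact}{Fact}

\begin{document}

\title{ILP Modulo Arbitrary Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We determine the theories $T$ for which \bct{}, the branch-and-cut
  transition system of Manolios and Papavasileiou, is a complete
  optimization procedure for Integer Linear Programming (ILP) Modulo
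  $T$. Completeness was known for decidable, stably-infinite theories
  that share no symbol with arithmetic. We drop these assumptions and
  prove that \bct{} is complete if and only if $T$ is
  \emph{limit-decidable} and \emph{stably integral}. If $T$ shares the
  order, negation, and the numerals, but not addition, both conditions
  concern only the behavior of $T$ along single rays. The first
  condition alone yields a Nelson-Oppen theorem for theories that share
  the order of the integers. Neither condition implies the other. We
  also identify the shared signatures for which decidability suffices.
\end{abstract}

\section{Introduction}

This paper characterizes the background theories that can be combined
with branch-and-cut without loss of completeness. Manolios and
Papavasileiou~\cite{imt} introduced ILP Modulo Theories (IMT) together
with the transition system \bct{}. Their main theorem states that
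\bct{} is a complete optimization procedure when $T$ is decidable,
stably infinite, and has a signature disjoint from that of arithmetic.
They asked whether the last two requirements can be relaxed.

Disjointness is the more serious restriction. A disjoint theory cannot
say that a predicate is monotone, or that certain integers are
forbidden. The restriction is also essential to the known proof, which
enumerates the finitely many arrangements of the interface variables. A
theory that sees the order of the integers can tell a distance of $5$
from a distance of $6$, so there are infinitely many cases. The general
methods for non-disjoint combination~\cite{ghilardi,gnz} rest on
finiteness conditions that fail for the same reason.

We replace arrangements by \emph{limit arrangements}. Along a ray of
integer points, the difference of two variables either keeps one value
or grows without bound, and the limit arrangement records what happens.
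A theory is limit-decidable if its solver can check such an arrangement
and explain a conflict by a finite bound. It is stably integral if what
is consistent in the limit is witnessed by integers. Our main result,
Theorem~\ref{thm:complete}, is that these two conditions are necessary
and sufficient for completeness, for every $T$ and every overlap of the
signatures. For recursively enumerable theories that do not mention
addition, it follows that completeness on one-dimensional instances
implies completeness on all instances.

Section~\ref{sec:bct} defines limit arrangements and proves the
characterization. Section~\ref{sec:smt} shows that limit-decidability
alone decides first-order satisfiability, and gives a bound that places
this problem in NP. Section~\ref{sec:examples} recovers the theorem
of~\cite{imt}, classifies the shared signatures for which decidability
is enough, and separates our two conditions. Section~\ref{sec:related}
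discusses earlier work, and Section~\ref{sec:conclusions} concludes.

\section{\bct{} with Shared Symbols}
\label{sec:bct}

This section recalls IMT and \bct{}, introduces the queries that we
pose to the theory solver, and proves the main theorem.

\subsection{Formal Preliminaries}

The signature \SigmaZ{} has the \emph{numerals} $0,\pm1,\pm2,\ldots$,
the functions $+$ and (unary) $-$, and the predicate $\leq$. The theory
\Z{} consists of the \SigmaZ{}-sentences that hold in the integers. A
model of \Z{} contains the integers as an interval, and may also have
infinite elements. Since \Z{} is complete, a finite set of
\SigmaZ{}-formulas that holds in some model of \Z{} has an integer
solution.

Throughout, $T$ is a set of sentences over an effectively given
signature $\Sigma$. The \emph{shared signature}
$\Sigma_0=\Sigma\cap\SigmaZ$ is arbitrary. Unless we name another
theory, \emph{satisfiable} means true in some first-order model of
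\ZT{}. The letter $H$ always denotes a finite set of $\Sigma$-literals.

A \emph{form} is a linear combination of variables with integer
coefficients. A \emph{constraint} is an inequality $\ell\geq c$, where
$\ell$ is a form and $c$ an integer. Its negation is $-\ell\geq 1-c$,
and an equation is a pair of constraints. The letter $C$ denotes a
finite set of constraints.

\begin{definition}[Instance, $T$-Model]
  An \emph{ILP Modulo $T$ instance} is a triple $C,I,O$. The form $O$
  is to be minimized. The finite set $I$ consists of atomic
  $\Sigma$-formulas $\phi$ and annotated ones $\phi^v$, which stand for
  $\phi\Leftrightarrow v>0$. An integer assignment $A$ is a
  \emph{$T$-model} of a formula $F$ if $F$ together with the equations
  $v=A(v)$ is satisfiable.\footnote{The definition in~\cite{imt} is
    worded in terms of entailment. We follow the reading used in
    Example~2 and in the completeness proof of that paper. Numbers
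    refer to its arXiv version.}
\end{definition}

Every conjunction $C\wedge H$ can be posed as an instance, because
$\neg\phi$ is expressed by $\phi^v$ and $v=0$. The \emph{recession
  cone} $\rec(C)$ is the set of real vectors $r$ with $\ell(r)\geq0$
for every constraint $\ell\geq c$ in $C$. We rely on two classical
facts.

\begin{fact}[Robinson's Joint Consistency Theorem~\cite{ck}]
  \label{fact:robinson}
  For $i=1,2$, let $\Gamma_i$ be a set of $\Sigma_i$-formulas that has
  a model, and let $Y$ include the variables free in both sets. Suppose
  that for every $(\Sigma_1\cap\Sigma_2)$-formula $\theta$ with free
  variables in $Y$, both sets entail $\theta$ or both entail
  $\neg\theta$. Then $\Gamma_1\cup\Gamma_2$ has a model.
\end{fact}

\begin{fact}[Recession Cones~\cite{schrijver}]
  \label{fact:rec}
  Let $C$ have an integer solution. A form $\ell$ is unbounded above on
  the integer solutions iff $\ell(r)>0$ for some integer
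  $r\in\rec(C)$. An integer point in the relative interior of $\rec(C)$
  can be computed. A form that is non-negative on $\rec(C)$ and
  vanishes at such a point vanishes on all of $\rec(C)$.
\end{fact}

\subsection{Transition System}

A state $P\,\|\,A$ of \bct{} consists of a finite set $P$ of
subproblems and an \emph{incumbent} $A$. A subproblem is a set of
constraints over the variables of the instance. (In~\cite{imt} some
difference constraints are stored apart from the others, which plays no
role here.) The incumbent is \none{}, an assignment, or an assignment
marked $-\infty$. Its value $\obj(A)$ is $+\infty$, $O(A)$, or
$-\infty$, respectively. The rules act on a subproblem $C\in P$.

\begin{description}
\item[\tr{Branch}] replaces $C$ by two or more subproblems whose
  disjunction is \Z{}-equivalent to $C$.
\item[\tlearn] adds to $C$ a constraint that $C\wedge I$ entails modulo
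  \ZT{}.
\item[\tr{Learn}, \tr{Propagate}, \tr{Forget}] add or remove a
  constraint that the others entail modulo \Z{}.
\item[\tr{Drop}] removes $C$ if it has no integer solution.
\item[\tr{Prune}] removes $C$ if $A\neq\none$ and a lower bound for $O$
  on $C$ is at least $\obj(A)$. We use the ILP optimum as the bound.
\item[\tr{Retire}] removes $C$ and replaces $A$ by an optimal $T$-model
  $A'$ of $C\wedge I$, provided that $\obj(A')<\obj(A)$.
\item[\tr{Unbounded}] applies if $C\wedge I$ has $T$-models of
  arbitrarily low value. It removes all subproblems and replaces $A$ by
  one of these $T$-models, of value at most $\obj(A)$, marked
  $-\infty$.
\end{description}

A \emph{derivation} for $C,I,O$ is a finite sequence of transitions
from $\{C\}\,\|\,\none$ to a state $\emptyset\,\|\,A$. We call \bct{}
\emph{complete} if some algorithm produces a derivation for every
instance.

\subsection{Limit Arrangements}

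A \emph{ray} is a pair $(a,r)$ of integer vectors indexed by the
variables; we allow $r=0$. Its points are $a+tr$ for $t\in\mathbb{N}$.
A property holds at the \emph{late} points if it holds for all large
$t$. The ray \emph{lies in} $C$ if all its points satisfy $C$, that is,
if $a$ satisfies $C$ and $r\in\rec(C)$.

\begin{definition}[Interface]
  If $+\notin\Sigma$, the only \emph{interface} for $H$ is the set of
  forms $\pm y$ and $\pm y\pm y'$, where $y$ and $y'$ are distinct
  variables of $H$. If $+\in\Sigma$, an interface for $H$ is any finite
  set of forms that is closed under negation and contains the variables
  of $H$. An interface $\Lambda$ \emph{fits} $C$ if $+\notin\Sigma$, or
  if $\Lambda$ contains all left-hand sides of $C$.
\end{definition}

\begin{definition}[Limit Arrangement]
  The \emph{limit arrangement} of an interface $\Lambda$ along a ray
  $(a,r)$ is the set
  \[
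    \lambda=\{\ell=\ell(a)\mid \ell\in\Lambda,\ \ell(r)=0\}\ \cup\
    \{\ell\geq j\mid \ell\in\Lambda,\ \ell(r)>0,\ j\in\mathbb{N}\}.
  \]
  For $k\in\mathbb{N}$, the \emph{truncation} $\lambda_k$ keeps the
  equations and, from the second set, the constraints with $j=k$. A
  \emph{query} consists of $H$, an interface for $H$, and a ray.
\end{definition}

\begin{example}
  Let $+\notin\Sigma$ and let the variables be $x$ and $y$. For
  $a=(0,3)$ and $r=(1,1)$, the set $\lambda$ says that $y-x=3$ and that
  $x$ and $y$ are positive and infinite. For $r=(1,2)$, it says that
  $x$ and $y-x$ are positive and infinite. The slope of the ray is not
  recorded.
\end{example}

Each $\lambda_k$ holds at the late points of the ray. By compactness,
$H\cup\lambda$ is satisfiable iff every $H\cup\lambda_k$ is. For the
ray $(a,0)$, the set $H\cup\lambda$ is satisfiable iff $a$ is a
$T$-model of $H$.

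\begin{definition}[Limit-Decidable Theory]
  $T$ is \emph{limit-decidable} if an algorithm answers every query,
  either by correctly reporting that $H\cup\lambda$ is satisfiable, or
  by returning a $k$ for which $H\cup\lambda_k$ is unsatisfiable.
\end{definition}

If $T$ is recursively enumerable, a yes-or-no answer is enough, since
$k$ can then be found by enumerating proofs.

\begin{definition}[Stably Integral Theory]
  $T$ is \emph{stably integral} if the following holds for every query
  with $H\cup\lambda$ satisfiable. If $+\notin\Sigma$, some point of
  the ray is a $T$-model of $H$. If $+\in\Sigma$, every
  $H\cup\lambda_k$ has a $T$-model.
\end{definition}

These definitions mention \ZT{}. The next three lemmas show that a
query needs no reasoning about addition if $+\notin\Sigma$, and none
about the order if ${\leq}\notin\Sigma$. For $+\notin\Sigma$, let
$\tp(\lambda)$ be the set of $\Sigma_0$-formulas in the variables of
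$H$ that some $\lambda_k$ entails modulo \Z{}.

\begin{lemma}
  \label{lemma:type}
  Let $+\notin\Sigma$. For every $\Sigma_0$-formula $\theta$ whose free
  variables occur in $H$, the set $\tp(\lambda)$ contains $\theta$ or
  $\neg\theta$.
\end{lemma}
\begin{proof}
  Call a constraint \emph{simple} if its left-hand side is $\pm y$ or
  $\pm y\pm y'$ for distinct variables $y,y'$. Over the integers, an
  atom without $+$ is a Boolean combination of simple constraints, and
  the negation of a simple constraint is simple. In a conjunction of
  simple constraints, those that contain a variable $w$ read
  $w\geq u+c$ or $w\leq u+c$, where $u$ is $0$ or $\pm y$. An integer
  $w$ exists iff every lower bound is at most every upper bound. Each
  of these comparisons is simple, or trivial, or has the shape
  $\pm2y\geq c$ and becomes simple after rounding. We can thus
  eliminate quantifiers, and $\theta$ is \Z{}-equivalent to a Boolean
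  combination of constraints $\ell\geq c$ with $\ell\in\Lambda$. For
  $k>|c|$, the set $\lambda_k$ decides $\ell\geq c$. \qed
\end{proof}

\begin{lemma}
  \label{lemma:noplus}
  Let $+\notin\Sigma$. Then $H\cup\lambda$ is satisfiable iff
  $H\cup\tp(\lambda)$ is $T$-satisfiable. In that case
  $C\cup H\cup\lambda$ is satisfiable for every $C$ in which the ray
  lies.
\end{lemma}
\begin{proof}
  A model of $\Z\cup\lambda$ satisfies $\tp(\lambda)$, which gives one
  direction. Suppose that $\Gamma_2=T\cup H\cup\tp(\lambda)$ has a
  model, and let the ray lie in $C$, which may be empty. Every finite
  part of $\Gamma_1=\Z\cup C\cup\lambda$ holds at the late points, so
  $\Gamma_1$ has a model. By Lemma~\ref{lemma:type},
  Fact~\ref{fact:robinson} applies. \qed
\end{proof}

\begin{lemma}
  \label{lemma:noorder}
  Let $+\in\Sigma$ and ${\leq}\notin\Sigma$, and let $\Z_+$ be the set
  of sentences of \Z{} without $\leq$. Let $\ell_1,\ldots,\ell_m$ be
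  the forms in $\Lambda$ with $\ell_i(r)>0$. Let $\lambda^+$ consist of
  the equations of $\lambda$ and all disequations
  \[
    n_1\ell_1+\cdots+n_m\ell_m\neq c
    \qquad(n\in\mathbb{N}^m\setminus\{0\},\ c\in\mathbb{Z}).
  \]
  Then $H\cup\lambda$ is satisfiable iff $H\cup\lambda^+$ is
  $(\Z_+\cup T)$-satisfiable.
\end{lemma}
\begin{proof}
  The disequations with $|c|<k$ follow from $\lambda_k$, which gives
  one direction. Conversely, let $M$ be a model of
  $\Z_+\cup T\cup H\cup\lambda^+$, and let $x$ be the tuple of all
  variables. We may assume that $\Sigma$ contains $-$ and all numerals.
  Let $\theta(x)$ be a \SigmaZ{}-formula without $\leq$ that holds in
  $M$. By compactness and Fact~\ref{fact:robinson}, it suffices to find
  an integer solution of $\theta\wedge\lambda_k$ for every $k$.

  Modulo $\Z_+$, the formula $\theta$ is a Boolean combination of
  linear equations and of congruences modulo some
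  $q\geq1$~\cite{presburger}. Let $W$ be the rational affine space
  defined by all linear equations that $x$ satisfies in $M$. Finitely
  many of them define $W$. Since $\Z_+$ is complete, $W$ has an integer
  point $b$ with the same residues modulo $q$ as $x$ has in $M$. If a
  form $\ell$ is constant on $W$, then $\ell(x)=\ell(b)$ holds in $M$,
  because $M$ is a torsion-free abelian group.

  Hence no non-trivial non-negative combination of the $\ell_i$ is
  constant on $W$. By Gordan's theorem of the
  alternative~\cite{schrijver}, $W$ has a direction $w$ with
  $\ell_i(w)>0$ for all $i$. This is an open condition. We can
  therefore take $w$ integer, and such that $\ell(w)\neq0$ for every
  form $\ell$ in $\theta$ that is not constant on $W$. An equation
  $\ell=c$ on such a form fails in $M$, and fails at $b+tqw$ for large
  $t$. All other equations and congruences of $\theta$ have the same
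  truth value in $M$ as at $b+tqw$. So this point satisfies
  $\theta\wedge\lambda_k$ for large $t$. \qed
\end{proof}

If $\Sigma$ contains both $+$ and $\leq$, the theory solver already
sees all of linear arithmetic. Our results still hold in that case, but
there is no division of labor to speak of.

\subsection{Soundness and Completeness}

We first relate satisfiability to rays, and then to $T$-models.

\begin{lemma}
  \label{lemma:ray}
  Let $\Lambda$ be an interface for $H$ that fits $C$. Then $C\wedge H$
  is satisfiable iff $H\cup\lambda$ is satisfiable for some ray that
  lies in $C$. If $+\in\Sigma$ and a ray lies in $C$, then $\lambda_k$
  entails $C$ for all large $k$.
\end{lemma}
\begin{proof}
  Let a ray lie in $C$. For a constraint $\ell\geq c$ of $C$, either
  $\ell(r)>0$, or $\ell(r)=0$ and $\ell(a)\geq c$. This proves the last
  claim, and with it the ``if'' direction for $+\in\Sigma$. For
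  $+\notin\Sigma$, that direction is Lemma~\ref{lemma:noplus}.

  Conversely, let $M$ be a model of $\ZT\cup C\cup H$. Let $E$ be the
  set of equations $\ell=c$, with $\ell\in\Lambda$ and
  $c\in\mathbb{Z}$, that hold in $M$. Let $U$ be the set of forms in
  $\Lambda$ that exceed every integer in $M$. Every other form of
  $\Lambda$ occurs in $E$ or is the negative of one in $U$. With a
  fresh variable $s$, consider
  \begin{equation}
    \label{eq:spread}
    C\ \cup\ E\ \cup\ \{\ell\geq s\mid\ell\in U\}.
  \end{equation}
  For each integer $s$ this system holds in $M$, so it has an integer
  solution. By Fact~\ref{fact:rec}, its recession cone contains an
  integer vector with positive $s$-coordinate. Let $r$ be this vector
  and $a$ an integer solution, both with the $s$-coordinate deleted.
  The ray $(a,r)$ lies in $C$, and its limit arrangement holds in $M$.
  \qed
\end{proof}

\begin{lemma}
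  \label{lemma:integral}
  $T$ is stably integral iff every satisfiable conjunction $C\wedge H$
  has a $T$-model.
\end{lemma}
\begin{proof}
  Let $T$ be stably integral and $C\wedge H$ satisfiable. Choose an
  interface that fits $C$, and a ray as in Lemma~\ref{lemma:ray}. If
  $+\notin\Sigma$, some point of the ray is a $T$-model of $H$, and it
  satisfies $C$. If $+\in\Sigma$, take a $T$-model of $H\cup\lambda_k$,
  where $\lambda_k$ entails $C$.

  For the converse, let $H\cup\lambda$ be satisfiable. If $+\in\Sigma$,
  apply the assumption to $C=\lambda_k$. If $+\notin\Sigma$, let $t$ be
  a fresh variable and put
  \[
    C_{a,r}=\{x=a+tr,\ t\geq0\},
  \]
  where $x$ is the tuple of the other variables. By
  Lemma~\ref{lemma:noplus}, $C_{a,r}\wedge H$ is satisfiable. A
  $T$-model of it is a point of the ray. \qed
\end{proof}

Soundness follows from the invariants used in~\cite{imt}. We need the
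first-order form of the unsatisfiable case.

\begin{lemma}[Soundness]
  \label{lemma:sound}
  Let a derivation for $C,I,O$ end with incumbent $A$. If $A=\none$,
  then $C\wedge I$ is unsatisfiable. If $A$ is marked $-\infty$, then
  $C\wedge I$ has $T$-models of arbitrarily low value. Otherwise $A$ is
  an optimal $T$-model.
\end{lemma}
\begin{proof}
  Three properties hold in every state. (i) Each subproblem entails $C$
  modulo \Z{}. (ii) While the incumbent is \none{}, each model of
  $\ZT\cup C\cup I$ satisfies some subproblem. (iii) Each $T$-model of
  $C\wedge I$ that is better than the incumbent satisfies some
  subproblem. Indeed, no rule weakens a subproblem. Only \tr{Prune},
  \tr{Retire}, and \tr{Unbounded} can lose a model of $\ZT\cup I$.
  These rules leave an incumbent other than \none{}, and they lose no
  $T$-model that is better than it. The claims follow from (i)--(iii)
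  and the side conditions of \tr{Retire} and \tr{Unbounded}. \qed
\end{proof}

\begin{theorem}[Completeness]
  \label{thm:complete}
  Let $T$ be any theory, over any signature. Then \bct{} is complete if
  and only if $T$ is limit-decidable and stably integral.
\end{theorem}
\begin{proof}
  \emph{Necessity.} Let \bct{} be complete. By
  Lemma~\ref{lemma:sound}, every satisfiable $C\wedge H$ has a
  $T$-model. So $T$ is stably integral by Lemma~\ref{lemma:integral}.
  Given a query, take a fresh variable $s$ and minimize $-s$ subject to
  \begin{equation}
    \label{eq:query}
    H,\quad\text{the equations of }\lambda,\quad s\geq0,\quad
    \ell\geq s\ \ (\ell\in\Lambda,\ \ell(r)>0).
  \end{equation}
  This instance has a $T$-model with $s=k$ iff $H\cup\lambda_k$ is
  satisfiable. If the derivation ends with the mark $-\infty$, then
  $H\cup\lambda$ is satisfiable. If it ends with \none{}, we return
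  $0$. If it ends with an optimal $A$, we return $A(s)+1$.

  \smallskip\noindent\emph{Sufficiency: the strategy.} To \emph{split}
  a subproblem on a constraint is to apply \tr{Branch} with the
  constraint and its negation. We apply \tr{Drop} as soon as a
  subproblem has no integer solution.

  Fix an interface $\Lambda$ for the atoms of $I$. If $+\in\Sigma$, let
  it contain $O$, all variables, and all left-hand sides of the
  instance. It will then fit every subproblem that we query. We begin
  by splitting on $v\geq1$ for every annotation $v$, and on $\ell\geq0$
  for every $\ell\in\Lambda$. From then on, $I$ is equivalent within
  each subproblem to a set $H$ of literals. While a subproblem $C$
  remains, we \emph{visit} it as follows.
  \begin{enumerate}
  \item If the incumbent has a finite value $z$, split on $O\leq z-1$
    and remove the other part by \tr{Prune}. Call the remaining part
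    $C$. If it has been dropped, the visit ends.
  \item Compute an integer $r$ in the relative interior of $\rec(C)$.
    Compute an integer solution $a$ of $C$, which minimizes $O$ if the
    minimum is finite. Pose the query $H,\Lambda,(a,r)$.
  \item If the answer is a number $k$, split on the constraints of
    $\lambda_k$ one after another, always continuing in the part where
    the constraint holds. In the last part, which contains $\lambda_k$,
    learn $0\geq1$ by \tlearn{} and apply \tr{Drop}.
  \item If $H\cup\lambda$ is satisfiable, there are three cases.
    \begin{enumerate}
    \item The incumbent is \none{}. Find a $T$-model $A'$ of
      $C\wedge H$, split on $O\geq O(A')$, and apply \tr{Retire} to the
      part that contains $A'$.
    \item There is an incumbent and $O(r)<0$. Find a $T$-model of
      $C\wedge H$ and apply \tr{Unbounded}.
    \item There is an incumbent and $O(r)=0$. Find a $T$-model of
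      $C\wedge H$ with value $O(a)$ and apply \tr{Retire}.
    \end{enumerate}
  \end{enumerate}

  \noindent\emph{Sufficiency: the steps are valid.} Only Step~4 needs
  an argument. The ray lies in $C$, so $C\wedge H$ has a $T$-model by
  Lemmas~\ref{lemma:ray} and~\ref{lemma:integral}. This justifies~(a).
  If there is an incumbent, $C$ contains $O\leq z-1$. Then $O\leq0$ on
  $\rec(C)$, so the cases are exhaustive. For $j\in\mathbb{N}$, the ray
  $(a+jr,r)$ has the same limit arrangement $\lambda$, and it lies in
  $C\cup\{O\leq O(a+jr)\}$. By the same two lemmas, $C\wedge H$ has a
  $T$-model of value at most $O(a)+jO(r)$. This justifies~(b). In
  case~(c), Fact~\ref{fact:rec} shows that $O$ vanishes on $\rec(C)$
  and is bounded on $C$. Thus $a$ minimizes $O$, and a $T$-model of
  value $O(a)$ exists and is optimal. In each case we find the
  $T$-model by enumerating integer points $b$ and querying the rays
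  $(b,0)$.

  \smallskip\noindent\emph{Sufficiency: termination.} Let $u(C)$ be the
  number of forms in $\Lambda$ that are unbounded on the integer
  solutions of $C$. Let $n(C)$ be the finite number of value vectors
  that the remaining forms take on these solutions. Adding a constraint
  never increases the pair $(u,n)$ in the lexicographic order. Indeed,
  if $u$ does not decrease, the bounded forms stay the same and $n$
  cannot grow.

  Consider Step~3. For each $\ell\in\Lambda$, the subproblem $C$
  contains $\ell\geq0$ or $\ell\leq-1$, so $\ell$ does not change sign
  on $\rec(C)$. By Fact~\ref{fact:rec}, the bounded forms are exactly
  those with $\ell(r)=0$. Each new subproblem violates a constraint of
  $\lambda_k$, and there are two possibilities.
  \begin{itemize}
  \item It violates $\ell=\ell(a)$, where $\ell(r)=0$. The value vector
    of $a$ is lost, so $u$ or $n$ decreases.
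  \item It contains $\ell\leq k-1$, where $\ell(r)>0$. Since $\ell$ is
    unbounded above on $C$, the set $C$ contains $\ell\geq0$. So $\ell$
    becomes bounded and $u$ decreases.
  \end{itemize}
  In both cases $(u,n)$ decreases lexicographically. Case~4(a) occurs
  at most once, and no other visit leaves a part of $C$ open. The
  visits therefore form finitely many finitely branching trees without
  infinite paths. By K\H{o}nig's lemma, they are finite in number. \qed
\end{proof}

For $+\notin\Sigma$, the strategy uses \tlearn{} only to report that
$H$ conflicts with bounds on variables and on their pairwise sums and
differences. The theorem shows that the full power of this rule makes
\bct{} complete for no further theory. It also reduces completeness to
dimension one.

\begin{corollary}
  \label{cor:dimone}
  Let $T$ be recursively enumerable and $+\notin\Sigma$. If an
  algorithm produces derivations for the instances ``minimize $-t$
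  subject to $C_{a,r}\wedge H$'', then \bct{} is complete.
\end{corollary}
\begin{proof}
  Suppose that $H\cup\lambda$ is satisfiable. By
  Lemma~\ref{lemma:noplus}, $C_{a+jr,r}\wedge H$ is satisfiable for
  every $j$, and by Lemma~\ref{lemma:sound} it has a $T$-model. Hence
  $T$ is stably integral, and the instance for $(a,r)$ is unbounded.
  Conversely, if that instance is unbounded, every $H\cup\lambda_k$ is
  satisfiable. The derivation thus decides the query, and
  Theorem~\ref{thm:complete} applies. \qed
\end{proof}

The corollary fails if addition is shared. Let $T$ say that $p(x,y)$
implies $\ell(x,y)\neq c$, for every non-zero form $\ell$ and every
integer $c$. Under $C_{a,r}$, any two terms satisfy a non-trivial
linear equation, so all $p$-atoms are false and only arithmetic
remains. Yet $p(x,y)$ is satisfiable and has no $T$-model. This is why
our definitions treat $+$ separately.

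\section{SMT with Shared Symbols}
\label{sec:smt}

Theorem~\ref{thm:complete} concerns integer assignments. If the
question is first-order satisfiability, a ray is a sufficient witness,
and we can dispense with stable integrality.

\subsection{Deciding \ZT{} Instances}

For a quantifier-free $(\SigmaZ\cup\Sigma)$-formula $F$, a form $O$,
and an integer cutoff $z$, let
\[
  \val(F,O,z)=\inf\{j\in\mathbb{Z}\mid j\leq z\text{ and }
  F\wedge O\leq j\text{ is satisfiable}\}\ \in\
  \mathbb{Z}\cup\{\pm\infty\}.
\]

\begin{theorem}
  \label{thm:smt}
  The function $\val$ is computable iff $T$ is limit-decidable. In
  particular, quantifier-free \ZT{}-satisfiability is decidable for
  every limit-decidable $T$.
\end{theorem}
\begin{proof}
  If $\val$ is computable, we answer a query by applying it
  to~(\ref{eq:query}) with $O=-s$ and $z=0$.

  Conversely, let $T$ be limit-decidable. We put $F$ in disjunctive
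  normal form and name subterms by fresh variables. It then suffices to
  treat $F=C\wedge H$. Run the strategy of Theorem~\ref{thm:complete}
  with a number in place of the incumbent, initially $z+1$. Case~4(a)
  does not occur. In case~4(b), return $-\infty$. In case~4(c), replace
  the number by $O(a)$ and discard the subproblem.
  Lemma~\ref{lemma:ray}, applied to the rays $(a+jr,r)$ as before,
  shows that the values claimed in these two cases are reached in
  models of \ZT{}.

  Every model of $\ZT\cup\{F\}$ in which $O$ is below the current
  number satisfies an open subproblem. Case~4(c) preserves this
  invariant, because the discarded subproblem entails $O\geq O(a)$ in
  the integers, and hence modulo \Z{}. The termination proof is
  unchanged. At the end we return the number, or $+\infty$ if it is
  still $z+1$. Finally, $F$ is satisfiable iff $\val(F,0,0)=0$. \qed
\end{proof}

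Like the Nelson-Oppen theorem, this result extends to several theories.

\begin{corollary}
  Let $T_1$ and $T_2$ be limit-decidable theories whose signatures omit
  $+$ and have only symbols of \SigmaZ{} in common. Then $T_1\cup T_2$
  is limit-decidable.
\end{corollary}
\begin{proof}
  We compute $\val$ for $T_1\cup T_2$. Naming subterms leads to
  conjunctions $C\wedge H_1\wedge H_2$, where $H_i$ is in the signature
  of $T_i$. After adding literals $y=y$, both $H_i$ have the same
  variables. We pose each query to both solvers. A number returned by
  either is a correct answer for $H_1\cup H_2$. Otherwise, apply
  Lemma~\ref{lemma:type} and Fact~\ref{fact:robinson} to
  $\Z\cup T_1\cup H_1\cup\lambda$ and $T_2\cup H_2\cup\tp(\lambda)$,
  where $\tp$ refers to the signature of $T_2$. This shows that
  $H_1\cup H_2\cup\lambda$ is $(\Z\cup T_1\cup T_2)$-satisfiable. \qed
\end{proof}

\subsection{Bounding \ZT{} Instances}

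For disjoint stably-infinite theories, Theorem~4 of~\cite{imt} bounds
the size of a solution. With shared symbols we bound the size of a ray
instead. Sizes refer to binary encoding. Let $\|\lambda\|$ be the
largest absolute value of a constant in the equations of $\lambda$, or
$0$ if there are none. We say that $T$ has \emph{small conflicts} if
there is a non-decreasing polynomial $\pi$ with the following property.
If $H\cup\lambda$ is unsatisfiable and $H,\Lambda$ have size $N$, then
$H\cup\lambda_k$ is unsatisfiable for $k=2^{\pi(N)}(1+\|\lambda\|)$.

\begin{theorem}
  Let $T$ have small conflicts, and let $\Lambda$ be the smallest
  interface for $H$ that fits $C$. If $C\wedge H$ is satisfiable, then
  $H\cup\lambda$ is satisfiable for a ray in $C$ of polynomial size.
  If, moreover, the satisfiable queries form a set in NP, then
  quantifier-free \ZT{}-satisfiability is in NP.
\end{theorem}
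\begin{proof}
  Let $M$ be a model of $\ZT\cup C\cup H$, and let $N$ be the size of
  $C,H,\Lambda$. Put $B_j=2^{N+gj}$, where $g$ is fixed below. For some
  $j\leq|\Lambda|$, no form of $\Lambda$ has its absolute value in $M$
  in the interval $(B_j,B_{j+1}]$. Let $E$ fix the values of the forms
  whose absolute value is at most $B_j$. Let $U$ be the set of forms
  that exceed $B_{j+1}$.

  With these $E$ and $U$, consider the linear program that maximizes
  $s$ subject to~(\ref{eq:spread}). It has a solution with $s=B_{j+1}$
  in $M$, and hence in the integers. Suppose that it is bounded. Its
  value is then the inner product of the right-hand side with a basic
  dual solution. Such a solution has size polynomial in that of the
  constraint matrix~\cite{schrijver}. So the value is at most
  $2^{q(N)}B_j$ for a fixed polynomial $q$. For $g=q(N)+\pi(N)+1$, this
  is a contradiction.

  The program is therefore unbounded. It has an integer recession
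  direction of polynomial size with positive $s$-coordinate, and
  $C\cup E$ has an integer solution of polynomial
  size~\cite{schrijver}. These give a ray in $C$ whose limit
  arrangement has the equations $E$ and the growing forms $U$. The
  model $M$ satisfies $H\cup\lambda_k$ for
  $k=B_{j+1}\geq2^{\pi(N)}(1+\|\lambda\|)$. Since conflicts are small,
  $H\cup\lambda$ is satisfiable.

  For the last claim, guess truth values for the atoms of the formula,
  form $C\wedge H$, guess the ray, and verify the query. This is
  correct by Lemma~\ref{lemma:ray}. \qed
\end{proof}

\section{Examples and Counterexamples}
\label{sec:examples}

We now ask when ordinary decidability implies our two conditions, and
examine them for particular theories.

\subsection{When Decidability Suffices}

Let $\Z_0$ be the set of $\Sigma_0$-sentences in \Z{}. We call $T$
\emph{decidable over $\Z_0$} if $(\Z_0\cup T)$-satisfiability of
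quantifier-free $\Sigma$-formulas is decidable. For
$\Sigma_0=\emptyset$, this is satisfiability in an infinite model of
$T$. Part~(a) of the next theorem therefore contains the completeness
theorem of~\cite{imt}.

\begin{theorem}
  \label{thm:signatures}
  Let $\Sigma_0\subseteq\SigmaZ$ be a decidable set of symbols.
  \begin{enumerate}
  \item[(a)] Suppose that $\Sigma_0$ is finite and contains neither $+$
    nor $\leq$. For every $T$ with shared signature $\Sigma_0$, \bct{}
    is complete iff $T$ is decidable over $\Z_0$.
  \item[(b)] For every other $\Sigma_0$, some stably-infinite $T$ with
    shared signature $\Sigma_0$ is decidable over $\Z_0$, although no
    algorithm recognizes its unbounded instances. If $\Sigma_0$
    contains $+$ or $\leq$, this $T$ is stably integral.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (a) Given a query, consider the variables of $H$ and the numerals in
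  $\Sigma_0$, together with their negatives if $-\in\Sigma_0$. Let
  $\alpha$ be the set of equations and disequations between these terms
  that hold at the late points. If $k\geq1$ exceeds the absolute values
  of the numerals, then $\lambda_k$ entails $\alpha$. Any two integer
  solutions of $\alpha$ are related by an automorphism of the
  $\Sigma_0$-structure $\mathbb{Z}$. So $\Z_0\cup\alpha$ axiomatizes
  $\tp(\lambda)$, and likewise the corresponding set for the ray
  $(b,0)$ at each late point $b$. By Lemma~\ref{lemma:noplus}, the
  following are equivalent: $H\cup\lambda$ is satisfiable;
  $H\cup\alpha$ is $(\Z_0\cup T)$-satisfiable; the late points are
  $T$-models of $H$. Hence $T$ is stably integral, and it is
  limit-decidable if it is decidable over $\Z_0$.

  For the converse, Fact~\ref{fact:robinson} shows that a
  $\Sigma$-formula is $(\Z_0\cup T)$-satisfiable iff it is satisfiable.
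  Now apply Theorems~\ref{thm:complete} and~\ref{thm:smt}.

  (b) We adapt the halting construction of Bonacina et
  al.~\cite{bonacina}. For $j\geq1$, choose a $\Sigma_0$-formula
  $\theta_j(x,y)$ according to the first case that applies.
  \begin{itemize}
  \item If ${\leq}\in\Sigma_0$, it defines $|x-y|\leq j$.
  \item If $+\in\Sigma_0$, it says that $mx=ny$ for some integers
    $(m,n)\neq(0,0)$ with $|m|,|n|\leq j$.
  \item Otherwise $\Sigma_0$ has infinitely many numerals
    $c_1,c_2,\ldots$, and $\theta_j$ says that $x$ and $y$ belong to
    $\{c_1,\ldots,c_j\}$. If $-\in\Sigma_0$, we use
    $\{0,\pm c_1,\ldots,\pm c_j\}$ instead.
  \end{itemize}
  In each case $\theta_j$ implies $\theta_{j+1}$. Take a binary
  predicate $p_e$ for each Turing machine $e$. Let $T$ consist of
  $\Z_0$ and the axioms
  $\forall x\,\forall y\,[p_e(x,y)\Rightarrow\theta_j(x,y)]$, where $e$
  halts after exactly $j$ steps. All models of $T$ are infinite. The
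  instance that minimizes $-y$ subject to $x=1$ and $p_e(x,y)$ is
  unbounded iff $e$ does not halt.

  To decide a quantifier-free $F$, maintain a finite set $S$ of the new
  axioms, initially empty. Test whether $F\wedge S$ holds in some
  expansion of the $\Sigma_0$-structure $\mathbb{Z}$. We may assume
  that the predicates are false except on argument pairs of atoms of
  $F$. After a case distinction on these atoms, the test is a
  $\Sigma_0$-sentence, and so it is decidable~\cite{presburger}. If it
  fails, $F$ is $T$-unsatisfiable, since $\Z_0$ is complete.

  Otherwise, find a solution in which all argument pairs satisfy some
  $\theta_j$. In the first two cases every solution qualifies. In the
  third, we move a solution into place by a permutation of $\mathbb{Z}$
  that fixes the numerals of $F\wedge S$ and, if $-\in\Sigma_0$,
  commutes with $-$. Run the machines mentioned in $F$ for $j$ steps.
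  If one halts whose axiom is not in $S$, add the axiom and repeat. If
  none does, the solution satisfies all of $T$. The procedure stops,
  because $F$ mentions finitely many machines.

  In the first two cases the same procedure works for $F=C\wedge H$,
  with \Z{} in place of $\Z_0$. It finds a $T$-model of every
  satisfiable $F$, so $T$ is stably integral by
  Lemma~\ref{lemma:integral}. \qed
\end{proof}

\subsection{Theories for Which \bct{} Is Complete}

\begin{example}[Forbidden Values]
  Let $S\subseteq\mathbb{Z}$ be decidable, with
  $|S\cap[-n,n]|=o(n)$. Let $\Sigma$ consist of the numerals and a
  unary predicate $p$, and let $T=\{\neg p(c)\mid c\in S\}$. Call an
  argument of $p$ \emph{moving} if it is a variable $y$ with
  $r_y\neq0$. Three decidable conditions are necessary for
  $H\cup\lambda$ to be satisfiable. The equations and disequations of
  $H$ must hold at the late points. No positive and negative
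  $p$-literal may have equal arguments there. No positive $p$-literal
  may have a non-moving argument with value in $S$.

  If these conditions hold, every late point at which no moving
  argument lies in $S$ is a $T$-model: make $p$ true exactly on the
  arguments of the positive literals. There are infinitely many such
  points, because $S$ has density zero. So the conditions are also
  sufficient, and \bct{} is complete. If $S$ is the set of primes, the
  $T$-models of $p(y)$ are not definable in \Z{}. No finite case split
  can then reduce the theory to ILP.
\end{example}

\begin{example}[Universal Axioms over the Order]
  \label{ex:universal}
  Let $\Sigma$ be finite and consist of $\leq$, numerals, and further
  predicates. Every set $T$ of universal $\Sigma$-sentences is stably
  integral. To see this, let $M$ be a model of $\ZT\cup H\cup\lambda$.
  Call the values of the numerals of $\Sigma$ and of the variables of
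  $H$ \emph{named}. A late point orders the named elements as $M$ does,
  and each distance between them is either the same in $M$ or infinite
  in $M$. So there is an order embedding of $\mathbb{Z}$ into $M$ that
  respects the names. Pulling back the predicates preserves $T$ and
  $H$, and the point is a $T$-model.

  If $T$ is finite, it is also limit-decidable, by Ramsey's
  argument~\cite{ramsey}. The named elements cut a model into
  intervals. The set $\lambda$ determines which are infinite, and the
  sizes of the others. Let $q$ bound the arities and the number of
  variables in an axiom. Keep the finitely many elements outside the
  infinite intervals. By the product form of Ramsey's theorem, we can
  also keep $q$ elements of each infinite interval, in such a way that
  atoms are invariant under order-preserving changes of arguments
  within these intervals. Conversely, a finite model of $T\cup H$ with
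  this shape and invariance defines the predicates on any model of
  $\Z\cup\lambda$. The axioms hold there, since any $q$ elements look
  like elements of the finite model. A finite search thus decides the
  query, and \bct{} is complete.
\end{example}

\subsection{Theories for Which \bct{} Is Incomplete}

Stable integrality can fail for a single natural axiom.

\begin{example}
  Let $T$ say that $f$ is strictly increasing, and consider $f(0)=0$,
  $f(x)=y$, $x=2y$, $y\geq1$. There is no $T$-model, since $f(x)\geq x$
  for every positive integer $x$. Now take a positive infinite $y$ in a
  countable model of \Z{}, and put $x=2y$. The order of this model
  consists of copies of $\mathbb{Z}$ arranged like the rationals. So it
  has an automorphism $f$ that fixes $0$ and maps $x$ to $y$. The
  instance is satisfiable, and by Lemma~\ref{lemma:sound} it has no
  derivation at all.
\end{example}

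Our last result shows that limit-decidability does not imply stable
integrality, and that in general no other calculus can make up for the
difference.

\begin{theorem}
  \label{thm:skolem}
  Let $T$ be the first-order theory of $\mathbb{Z}$ with multiplication
  and all numerals. Then $T$ is limit-decidable, so quantifier-free
  \ZT{}-satisfiability is decidable. However, it is undecidable whether
  an instance has a $T$-model.
\end{theorem}
\begin{proof}
  Write a Diophantine equation with linear equations and atoms
  $u\cdot v=w$. Its $T$-models are its integer solutions, so the last
  claim is the unsolvability of Hilbert's tenth
  problem~\cite{matiyasevich}.

  The first-order theory of the positive integers under multiplication
  is decidable~\cite{mostowski}, and hence so is $T$. Signs and zero
  are handled by case distinctions. Numerals are handled by quantifying
  over distinct primes, since every permutation of the primes induces
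  an automorphism.

  Given a query, let $U$ be the set of variables $y$ of $H$ with
  $r_y\neq0$. Let $H'$ extend $H$ by $y=a_y$ for its other variables,
  and by the equations and disequations between members of $U$ that
  hold at the late points. These additions and the formulas $y\neq c$
  ($y\in U$, $c\in\mathbb{Z}$) axiomatize $\tp(\lambda)$ over $\Z_0$,
  because an infinite set with distinct constants has quantifier
  elimination. By Lemma~\ref{lemma:noplus} and compactness,
  $H\cup\lambda$ is satisfiable iff $H'$ has integer solutions in which
  all $|y|$, $y\in U$, are simultaneously arbitrarily large.

  Let $q$ be a prime that divides no non-zero numeral of $H'$. We claim
  that such solutions exist iff $H'$ has a solution in which every
  $y\in U$ is a non-zero multiple of $q$. This is a sentence in the
  language of $T$, so the claim finishes the proof. One direction
  follows by exchanging $q$ with large primes.

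  For the other, flatten $H'$ into literals $u\cdot v=w$, $u=c$, $u=v$,
  and $u\neq v$. By passing to a subsequence of the large solutions, we
  find two solutions $A$ and $B$ with the same zero variables, none of
  them in $U$, such that $|A(u)|\leq|B(u)|$ for all $u$, strictly on
  $U$. On the non-zero variables put $h(u)=\log|B(u)/A(u)|$. Then
  $h\geq0$, and $h>0$ on $U$. For literals of the first three kinds on
  non-zero variables, $h$ satisfies $h(u)+h(v)=h(w)$, $h(u)=0$, and
  $h(u)=h(v)$, respectively. This homogeneous rational system also has
  an integer solution $h'$. Take a prime $p$ larger than $q$ and all
  $|A(u)|$, and multiply each non-zero $A(u)$ by $p^{h'(u)}$. The
  equations still hold, and so do the disequations, by unique
  factorization. Exchanging $p$ with $q$ gives the required solution.
  \qed
\end{proof}

The same theory shows that the cutoff in Theorem~\ref{thm:smt} is
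necessary. Encode a Diophantine equation over the natural numbers with
all variables non-negative, and let $O$ be their sum. Then
$F\wedge O\leq j$ is satisfiable for some integer $j$ iff the equation
is solvable.

\section{Related Work}
\label{sec:related}

\paragraph{ILP Modulo Theories:}
The IMT problem, the rules of \bct{}, and their soundness are due to
Manolios and Papavasileiou~\cite{imt}. The initial splits of our
strategy follow their completeness proof. In their setting these splits
settle $T$-consistency, while in ours they only prepare the loop.

\paragraph{Nelson-Oppen:}
Arrangements come from the Nelson-Oppen method~\cite{no79,noproof}.
Bonacina et al.~\cite{bonacina} isolated satisfiability in infinite
models, and showed that it can be undecidable for a decidable theory.
Przybocki, Toledo, and Zohar~\cite{polite,galois} determined the exact
reach of the main disjoint combination methods. The case
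$\Sigma_0=\emptyset$ of Theorem~\ref{thm:signatures}(a) follows readily
from this line of work and~\cite{imt}, and we do not regard it as new.

\paragraph{Non-Disjoint Combination:}
Tinelli and Ringeissen~\cite{tr} give a general framework for shared
symbols. Ghilardi~\cite{ghilardi} obtains decidability for compatible
theories over a locally finite shared theory. A Noetherian shared
theory also suffices, if the solvers can compute their shared
consequences~\cite{gnz}. Nicolini, Ringeissen, and
Rusinowitch~\cite{offsets,nrr} apply this to integer offsets. Neither
finiteness condition holds for the ordered integers with numerals, as
the chain $y\geq0$, $y\geq1,\ldots$ shows. These methods give
sufficient conditions for satisfiability, whereas
Theorems~\ref{thm:complete} and~\ref{thm:smt} are equivalences and
cover optimization. Avigad and Friedman~\cite{af} decide the universal
fragment of the union of the additive and multiplicative theories of
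the reals. Theorem~\ref{thm:skolem} asks a similar question for the
integers, with fewer shared symbols.

\paragraph{Points at Infinity:}
Queries with infinite coordinates go back to Valk and
Jantzen~\cite{vj}, who use them to compute the minimal elements of
upward-closed sets of vectors; see also~\cite{ideals}. We borrow this
idea. The sets of $T$-models need not be monotone, and we never compute
them. Instead, the recession cone selects the next query.

\paragraph{Model Theory:}
Joint consistency is the standard tool behind combination theorems.
Stable integrality resembles the interpolative property of Kruckman,
Tran, and Walsberg~\cite{ktw}, under which definable sets intersect
unless the shared language separates them. Decidability for fragments
like that of Example~\ref{ex:universal} is known~\cite{hvw}. The
example shows that \bct{} handles them with no change to its rules.

\section{Conclusions and Future Work}
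\label{sec:conclusions}

We showed that \bct{} is complete exactly for the limit-decidable,
stably integral theories. This answers the question of~\cite{imt} about
stable infiniteness and disjointness. One strategy is complete whenever
any strategy is. Limit-decidability alone characterizes first-order
optimization under a cutoff.

Several questions remain. Our termination proof gives no useful bound
on the number of subproblems, and we have not implemented the strategy.
One could also let $T$ share relations that are definable in \Z{} but
are not symbols of \SigmaZ{}, such as congruences.
Theorem~\ref{thm:complete} covers them once their definitions are added
to $T$, but this may bring in addition. It would be useful to know for
which of them Corollary~\ref{cor:dimone} survives.

\end{document}
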